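\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title[Nonlinear diffusion with multiplicative noise]{Path-by-path well-posedness of nonlinear diffusion equations with multiplicative noise: signed data and arbitrary monotone graphs}
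\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that nonlinear diffusion equations with linear multiplicative noise are well-posed in $L^1$ for every continuous driving path, for data of either sign, and for every maximal monotone nonlinearity defined on $\R$. The solutions form a random dynamical system. For fast diffusion with a source term, we determine exactly which Lipschitz noise coefficients give path-by-path uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

We study the Dirichlet problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
du=(\Delta w+g)\,dt+\sum_{k=1}^N f_k(x)u\circ dz^k_t,\quad w\in\beta(u) & \text{in }Q=U\times(0,T),\\
u=u_0 & \text{on }U\times\{0\},\\
w=0 & \text{on }\partial U\times(0,T).
\end{array}\right.
\end{equation}
Here $U\subset\R^d$ is a smooth bounded domain, $z\in C([0,T];\R^N)$, $u_0\in L^1(U)$ and $g\in L^1(Q)$. Except in Section~\ref{sec_opt}, we assume $f_k\in W^{2,\infty}(U)$. The nonlinearity $\beta$ is a \emph{graph}, by which we always mean a maximal monotone graph with domain $\R$ and $0\in\beta(0)$. Examples are the powers $u^{[m]}=|u|^{m-1}u$ with $m>0$, the sign and Heaviside graphs of self-organized criticality, and the Stefan nonlinearity.

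For Brownian noise there is a broad probabilistic theory, see Barbu, Da Prato, and R\"ockner \cite{BDPR} and Dareiotis, Gerencs\'er, and Gess \cite{DGG}. Its exceptional sets depend on the data, so it does not give a random dynamical system in the sense of Arnold \cite{Arnold}. For this one solves \eqref{eq} for each fixed path. For $\beta(u)=u^{[m]}$ with $m>1$, this was begun by Barbu and R\"ockner \cite{BR11}. Gess \cite{Gess14} then proved uniqueness of bounded distributional solutions and constructed a random dynamical system on $L^1(U)$. On $\R^d$, Barbu and R\"ockner \cite{BR18} proved uniqueness for a class of locally Lipschitz $\beta$. These arguments use an upper bound on the diffusivity. For $\beta=\sgn$, pathwise solutions were constructed by Gess \cite{Gess15}, who notes that their uniqueness is not known.

The closest result is due to Fehrman and Gess \cite{FG}. For $\beta(u)=u^{[m]}$, $m>0$, $f_k\in C^2_b(U)$ and \emph{nonnegative} data in $L^2(U)$, they prove that pathwise kinetic solutions are unique and depend Lipschitz continuously on the data in $L^1(\varphi\,dx)$, where
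\begin{equation}\label{torsion}
-\Delta\varphi=1\ \text{ in }U,\qquad \varphi=0\ \text{ on }\partial U.
\end{equation}
The sign condition enters through a local $L^2$-bound on $\nabla u^{m/2}$, which fails for signed solutions. The related works \cite{FG19,Clini} concern conservative noise.

Our main result removes the sign condition, the square integrability, the weight, and all structure of the nonlinearity. It applies to \emph{pathwise entropy solutions} (Definition~\ref{def_sol}). These are not assumed to have any derivative, and they include all pathwise kinetic solutions of \cite{FG}, signed or not (Lemma~\ref{lem_kin}).

\begin{thm*}[Theorem~\ref{thm_unique} and Corollary~\ref{cor_bdd} below]
Let $\beta$ be any graph, and let $(u^i,w^i)$, $i=1,2$, be pathwise entropy solutions with data $(u_0^i,g^i)\in L^1(U)\times L^1(Q)$. Then
\[
\norm{u^1-u^2}_{L^\infty(0,T;L^1(U))}+\norm{w^1-w^2}_{L^1(Q)}\le C\big(\norm{u^1_0-u^2_0}_{L^1(U)}+\norm{g^1-g^2}_{L^1(Q)}\big),
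\]
with $C$ independent of $\beta$. Bounded distributional solutions are unique without any entropy condition.
\end{thm*}

\begin{thm*}[Theorem~\ref{thm_exist} below]
For every graph and all integrable data there is a pathwise entropy solution. The solution map preserves order, is also Lipschitz in $L^1(\varphi\,dx)$, and is weakly continuous in $(t,z)$. If $\beta'>0$ almost everywhere, as for all powers $m>0$, then $(z,u_0,g)\mapsto u$ is continuous with values in $C([0,T];L^1(U))$.
\end{thm*}

\begin{thm*}[Corollary~\ref{cor_rds} below]
Let $g=0$, and let $z$ be a continuous process with stationary increments, for instance a fractional Brownian motion. For every graph, \eqref{eq} generates an order-preserving Lipschitz random dynamical system on $L^1(U)$.
\end{thm*}

We also ask how regular the coefficients must be. Solutions with $w\in L^2(0,T;H^1_0(U))$, which we call energy solutions, make sense for Lipschitz $f_k$. Consider the following condition on a function $f$:
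\begin{equation}\tag{H}\label{H}
\Delta f\text{ is a Radon measure on }U,\text{ and }\int_U\psi^2\,d|\Delta f|\le C\int_U|\nabla\psi|^2\ \text{ for all }\psi\in C^\infty_c(U).
\end{equation}

\begin{thm*}[Theorem~\ref{thm_opt} below]
Let the $f_k$ be Lipschitz, and let $\beta(u)=u^{[m]}$ with $m\in(0,1)$. Energy solutions are unique for all continuous $z$ and all bounded $u_0,g$ if and only if every $f_k$ satisfies \eqref{H}. In particular, uniqueness can fail for a coefficient in $\bigcap_{\alpha<1}C^{1,\alpha}(\overline U)$.
\end{thm*}

\begin{remark*}
Condition \eqref{H} gives uniqueness of energy solutions for every graph. This covers the solutions of \cite{Gess15}, since the It\^o correction is one more noise term, with path $t$. Two points are left open. Our counterexample uses a bounded source, and we do not claim that \eqref{H} is necessary when $g=0$. For general graphs we prove only weak continuity in $(t,z)$.
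\end{remark*}

\subsection*{Aspects of the proof}
Let $W=\sum_kf_k(z^k_t-z^k_0)$ and $v=e^{-W}$. As in \cite{BR11,Gess14}, the equation becomes $\partial_t(vu)=v\Delta w+vg$. For two solutions with the same source, $y=v(u^1-u^2)$ and $h=v(w^1-w^2)$ satisfy
\begin{equation}\label{diff}
\partial_ty=\Delta h+2\dv(h\nabla W)+(|\nabla W|^2-\Delta W)h,\qquad yh\ge0.
\end{equation}
We keep no information on $\beta$ beyond the sign of $yh$. If $W=0$, uniqueness follows by testing with $(-\Delta)^{-1}y$, as in Brezis and Crandall \cite{BC} and Belaribi and Russo \cite{BeRu}. In general this test leaves terms linear in $h$. They cannot be absorbed by $\int yh$, because the diffusivity $a=h/y$ ranges over $[0,\infty]$.

We argue by duality, as \cite{Gess14} does for bounded $a$. The new ingredient is a gradient bound for the dual problem which is uniform in $a$ (Lemma~\ref{lem_grad}). For zero terminal and boundary values,
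\[
|\psi|\le1,\quad |a^{-1}\partial_t\psi+\Delta\psi|\le M\qquad\Longrightarrow\qquad \sup_t\int_U|\nabla\psi|^2\le 9M|U|.
\]
The growth is linear in $M$. This is just enough to insert $|\nabla\psi|^2\wedge M$ into the dual problem as a new source and close the estimate (Proposition~\ref{prop_lin}). No variables are doubled, so the commutator that requires nonnegativity in \cite{FG} does not arise. Unbounded solutions are handled by renormalization. The splitting into short time intervals and the weights $\varphi$ and $1+\varphi$ are taken from \cite{BR11,Gess14,FG}.

If \eqref{H} fails, a separation argument shows that arbitrarily small oscillations of $z$ can amplify the difference of two solutions. For fast diffusion, infinitely many such amplifications fit into a finite time.

\subsection*{Notation}
We write $\norm{\cdot}_p$ for the norm of $L^p(U)$ or $L^p(Q)$, and $L^\infty L^1$ for $L^\infty(0,T;L^1(U))$. The inverse of the Dirichlet operator $-\Delta$ is $G$, and $\norm{y}^2_{H^{-1}}=\int yGy$. By Hopf's lemma, $\varphi=G1$ is comparable to $\dist(\cdot,\partial U)$. The space $\cT$ consists of the $\psi\in C^\infty(\overline Q)$ that vanish near $t=T$, and $\cT_0$ of those that also vanish on $\partial U\times[0,T]$. We set $\sgn0=0$ when $\sgn$ is used as a function. For uniformly parabolic problems with smooth coefficients we use the classical solvability, $W^{2,1}_p$-estimates and maximum principle of \cite[Chapters III--V]{LSU}.

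\section{Definition and motivation of pathwise entropy solutions}

For $s\le t$ put
\[
W_{s,t}=\sum_{k=1}^Nf_k\,(z^k_t-z^k_s),\qquad v_{s,t}=e^{-W_{s,t}}.
\]
We fix the base time $s$ and omit the indices. For a function $F$ on $\R$ and a pair $w\in\beta(u)$, define
\[
\cD F(r)=(rF(r))',\qquad [F]=v\int_0^wF\big(v\beta^{-1}(\sigma)\big)\,d\sigma .
\]
This makes sense since $\beta^{-1}$ is single-valued outside a countable set. Note that $[1]=vw$ and that $\sigma\beta^{-1}(\sigma)\ge0$.

Suppose for the moment that all objects in \eqref{eq} are smooth and that $\beta'>0$. Let $S\in C^\infty(\R)$ and $\psi\in C^\infty(\overline U)$ satisfy $S'(0)\psi=0$ on $\partial U$, and put $\Phi(x,\xi)=vS'(v\xi)\psi$. Then $\Phi(x,u)$ and $w$ vanish on $\partial U$, and two integrations by parts give
\[
\int_U\Phi(x,u)\Delta w=-\int_U\partial_\xi\Phi(x,u)\beta'(u)|\nabla u|^2+\int_U\int_0^w(\Delta_x\Phi)(x,\beta^{-1}(\sigma))\,d\sigma .
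\]
Since $\nabla_x(vF(v\xi))=-v\,\cD F(v\xi)\nabla W$, we obtain for $t_1<t_2$ that
\begin{equation}\label{ent_id}
\int_US(vu)\psi\,\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_Uv^2S''(vu)\beta'(u)|\nabla u|^2\psi=\int_{t_1}^{t_2}\!\!\int_U\cF_S(\psi),
\end{equation}
where
\[
\cF_S(\psi)=[S']\Delta\psi-2[\cD S']\nabla W\cdot\nabla\psi+\big([\cD^2S']|\nabla W|^2-[\cD S']\Delta W+S'(vu)vg\big)\psi .
\]
No derivative of $z$, $u$ or $\beta$ occurs in $\cF_S$. The function $\Phi$ is a test function transported along the characteristics of the noise, as in \cite{LPS,FG}. Unlike \cite{FG}, we retain only the sign of the dissipation.

An \emph{entropy} is a smooth function $S$ with $S(0)=0$ such that $S'$, $\cD S'$ and $\cD^2S'$ are bounded. For $\psi\in\cT$ set
\[
I^s_S(\psi)=\int_US(u(s))\psi(s)+\int_s^T\!\!\int_U\big(S(vu)\partial_t\psi+\cF_S(\psi)\big),\qquad u(0):=u_0 .
\]

\begin{definition}\label{def_sol}
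Let $u\in L^\infty L^1$ and $w\in L^1(Q)$ satisfy $w\in\beta(u)$ almost everywhere.

(i) The pair is a \emph{distributional solution} if $I^0_{\rm id}(\psi)=0$ for all $\psi\in\cT_0$.

(ii) It is a \emph{pathwise entropy solution} if, for $s=0$ and for almost every $s\in(0,T)$,
\begin{equation}\label{ent}
I^s_S(\psi)\ge0
\end{equation}
for all convex entropies $S$ and all $0\le\psi\in\cT$ with $S'(0)\psi=0$ on $\partial U\times[0,T]$.
\end{definition}

This way of encoding the boundary condition follows Carrillo \cite{Carrillo}.

\begin{remark}\label{rem}
(a) Every $\psi\in\cT_0$ equals $\psi_1-\psi_2$ with $\psi_i\in\cT_0$ and $0\le\psi_i\le3\norm{\psi}_\infty$. Indeed, take $\psi_2=2\norm{\psi}_\infty\zeta(t)\tanh(\lambda\varphi)$ with a cutoff $\zeta$ and $\lambda$ large. Choosing $S=\pm{\rm id}$, we see that entropy solutions are distributional solutions.

(b) For a bounded distributional solution, $u$ has a weak-$*$ continuous version, and $I^s_{\rm id}=0$ on $\cT_0$ for every $s$. To see this, test with $\psi/v_{0,s}$, which is admissible by density.

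(c) To prove \eqref{ent} it suffices to show that $t\mapsto\int_US(vu(t))\psi-\int_s^t\int_U\cF_S(\psi)$ is nonincreasing for time-independent $\psi$, outside a null set not containing $s$. This gives \eqref{ent} for products $\zeta(t)\psi(x)$ with $\zeta\ge0$ Lipschitz. The general case follows by piecewise linear interpolation in time.
\end{remark}

\section{Uniqueness of pathwise entropy solutions}

For $R>0$ let
\[
\eta_R(r)=\sqrt{R^2+r^2}-R,\qquad E_R(u_0,g)=\int_U\eta_R(u_0)+\int_{\{|g|>\sqrt R\}}|g|+\frac{\norm{u_0}_1+\norm{g}_1}{\sqrt R}.
\]
Since $\eta_R(r)\le|r|\wedge(r^2/R)$, we have $E_R\to0$ as $R\to\infty$. We allow two different graphs, since this will also give existence.

\begin{thm}\label{thm_unique}
For $i=1,2$, let $(u^i,w^i)$ be a pathwise entropy solution with graph $\beta^i$ and data $(u^i_0,g^i)$. If $\beta^1=\beta^2$ on $[-4R,4R]$, then
\begin{equation}\label{main}
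\norm{u^1-u^2}_{L^\infty L^1}+\norm{w^1-w^2}_1\le CD_R,\qquad D_R:=\norm{u^1_0-u^2_0}_1+\norm{g^1-g^2}_1+\sum_{i=1}^2E_R(u^i_0,g^i).
\end{equation}
The constant depends only on $U$, $T$, $\sum_k\norm{f_k}_{W^{2,\infty}}$ and a modulus of continuity of $z$. If $\beta^1=\beta^2$, the terms $E_R$ can be omitted.
\end{thm}

\begin{proof}
The last statement follows by letting $R\to\infty$. We reduce \eqref{main} to the linear estimate of Proposition~\ref{prop_lin} below.

\textbf{Step 1: Short intervals.} Let $\ve\in(0,\frac12)$ be small, depending only on $U$. Choose $\tau>0$ such that
\begin{equation}\label{small}
|W_{s,t}|+|\nabla W_{s,t}|+|\Delta W_{s,t}|\le\ve\qquad\text{for }|t-s|\le2\tau .
\end{equation}
Until the end of Step 4 we assume $T\le2\tau$ and take $s=0$. Then $\frac12\le v\le2$.

\textbf{Step 2: Large values.} Let $(u,w)$ be either solution. The function $\Theta=\eta_R'$ satisfies $r\Theta'=\Theta(1-\Theta^2)$, so $|\cD\Theta|\le2|\Theta|$ and $|\cD^2\Theta|\le4|\Theta|$. As $\Theta(r)$ has the sign of $r$,
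\begin{equation}\label{dom}
|F|\le|\eta_R'|\quad\Longrightarrow\quad|[F]|\le[\eta_R'].
\end{equation}
For small $\ve$ it follows from \eqref{torsion} and \eqref{small} that $\cF_{\eta_R}(1+\varphi)\le-\frac12[\eta'_R]+C|\eta_R'(vu)g|$. Let $\zeta(t)$ be smooth and nonincreasing, with $\zeta(0)=1$ and $\zeta=0$ near $T$. Then
\[
I^0_{\eta_R}\big(\zeta(1+\varphi)\big)+\int_Q|\zeta'|\eta_R(vu)+\frac12\int_Q\zeta[\eta'_R]\le C\int_U\eta_R(u_0)+C\int_Q|\eta_R'(vu)g| .
\]
Since $\eta_R'(0)=0$, the functional $I^0_{\eta_R}$ is nonnegative on all nonnegative $\psi\in\cT$. Thus all terms on the left are nonnegative.

This holds for every $R>0$, and $R\to0$ gives $\norm{u}_{L^\infty L^1}\le C(\norm{u_0}_1+\norm{g}_1)$. Since $|\eta_R'(r)|\le1\wedge(|r|/R)$, the right-hand side above is therefore at most $CE_R$. We conclude that
\begin{equation}\label{tail}
\norm{\eta_R(vu)}_{L^\infty L^1}+\norm{[\eta_R']}_1\le CE_R,\qquad 0\le I^0_{\eta_R}(\psi)\le CE_R\norm{\psi}_\infty\quad\text{for }0\le\psi\in\cT .
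\end{equation}

\textbf{Step 3: Truncation.} Fix $\vartheta\in C^\infty_c((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and let $S(r)=\int_0^r\vartheta^2(\xi/R)\,d\xi$. With constants independent of $R$,
\begin{gather}
|S''|\le C\eta_R'',\qquad|r-S|\le C\eta_R,\qquad|1-S'|+|\cD S'-S'|+|\cD^2S'-S'|\le C|\eta_R'|,\label{S1}\\
(\cD S')^2\le S'\,\big(2S'+C|\eta_R'|\mathbf 1_{\{|r|<2R\}}\big).\label{S2}
\end{gather}
The entropies $C\eta_R\pm S$ are convex. Hence $|I^0_S(\psi)|\le CI^0_{\eta_R}(\psi)$ for $0\le\psi\in\cT_0$. By \eqref{tail} and Remark~\ref{rem}(a), each solution satisfies
\begin{equation}\label{renorm}
|I^0_S(\psi)|\le CE_R\norm{\psi}_\infty\qquad\text{for all }\psi\in\cT_0 .
\end{equation}

With superscripts indicating the solution, put
\[
y=S(vu^1)-S(vu^2),\qquad h=[S']^1-[S']^2,\qquad j=2\big([\cD S']^1-[\cD S']^2\big)\nabla W .
\]
Let $\hat u^i$ and $\hat w^i$ be the projections of $u^i$ and $w^i$ onto the compact intervals $[-4R,4R]$ and $\beta^1([-4R,4R])$. Then $\hat w^i\in\beta^1(\hat u^i)$ and $S(v\hat u^i)=S(vu^i)$. For $F$ vanishing outside $(-2R,2R)$,
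\[
[F]^1-[F]^2=v\int_{\hat w^2}^{\hat w^1}F\big(v(\beta^1)^{-1}(\sigma)\big)\,d\sigma .
\]
Thus $y$ and $h$ are bounded and $yh\ge0$. By \eqref{S2}, \eqref{dom} and the Cauchy--Schwarz inequality in $\sigma$, we have $|j|^2\le\Lambda|h|$ for some finite $\Lambda$, and also
\[
|j|^2\le4\ve^2|h|\big(2|h|+C[\eta_R']^1+C[\eta_R']^2\big).
\]
Therefore $J:=\int_{\{h\neq0\}}|j|^2/|h|\le8\ve^2\norm{h}_1+CD_R$.

\textbf{Step 4: Conclusion.} Subtract the two instances of \eqref{renorm}, and use \eqref{dom}, \eqref{tail} and \eqref{S1} in the terms of order zero. This gives
\[
\Big|\int_Qy\,\partial_t\psi+h\Delta\psi-j\cdot\nabla\psi\Big|\le A\norm{\psi}_\infty\quad\text{for }\psi\in\cT_0,\qquad A=\ve\norm{h}_1+CD_R .
\]
Proposition~\ref{prop_lin} yields
\[
\max\big\{\norm{y}_{L^\infty L^1},\ \norm{h}_1/\norm{\varphi}_\infty\big\}\le(2\ve+8\ve^2)\norm{h}_1+CD_R .
\]
For small $\ve$ the first term on the right is absorbed. By \eqref{tail} and \eqref{S1}, $y$ differs from $v(u^1-u^2)$ in $L^\infty L^1$, and $h$ from $v(w^1-w^2)$ in $L^1(Q)$, by at most $CD_R$. This proves \eqref{main} for $T\le2\tau$.

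For general $T$, note that $\eta_R(2r)\le4\eta_R(r)$. By Step 2 and the estimate just proved, the quantity $D_R$ formed with $u^i(s)$ in place of $u^i_0$ is at most $CD_R$ for almost every $s\in(\tau,2\tau)$. We restart at such an $s$ at which \eqref{ent} holds for both solutions. After at most $T/\tau$ repetitions we reach $T$.
\end{proof}

\begin{cor}\label{cor_bdd}
For every graph, there is at most one distributional solution with $u,w\in L^\infty(Q)$.
\end{cor}

\begin{proof}
On an interval where \eqref{small} holds, apply Proposition~\ref{prop_lin} to \eqref{diff}, with $j=2h\nabla W$, $A=\ve\norm{h}_1$ and $J\le4\ve^2\norm{h}_1$. It gives $h=0$ and $y=0$. Iterate using Remark~\ref{rem}(b).
\end{proof}

It remains to prove the linear estimate, for which we need two lemmas. The first approximates a pair with $yh\ge0$ by solutions of smooth linear equations.

Let $\rho_n$ be a smooth probability density supported in $(\frac1n,\frac2n)$. Using the Dirichlet heat semigroup, define
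\[
\cR_ny(t)=e^{\Delta/n}\int_0^T\rho_n(t-s)y(s)\,ds .
\]
The function $\cR_ny$ is smooth on $\overline Q$ and vanishes on $\partial U$ and near $t=0$. The operators $\cR_n$ converge strongly to the identity on $L^2(Q)$ and on $L^2(0,T;H^{-1})$. The adjoint $\cR_n^*$ maps $L^2(Q)$ into $\cT_0$ and does not increase the supremum norm. For $y,h\in L^2(Q)$, the function $F_n=\partial_t\cR_ny-\Delta\cR_nh$ satisfies
\begin{equation}\label{Fn}
\int_QF_n\psi=-\int_Q\big(y\,\partial_t\cR_n^*\psi+h\Delta\cR_n^*\psi\big)\qquad\text{for }\psi\in L^2(Q).
\end{equation}

\begin{lem}\label{lem_approx}
Let $y,h\in L^2(Q)$ with $yh\ge0$. There are $a_n,Y_n\in C^\infty(\overline Q)$ with $a_n>0$ such that $H_n=a_nY_n$ satisfies
\begin{equation}\label{Yn}
\partial_tY_n=\Delta H_n+F_n,\qquad Y_n=0\ \text{ on }\partial U\text{ and at }t=0,
\end{equation}
and such that $H_n\to h$ in $L^2(Q)$ and $Y_n\to y$ in $L^2(0,T;H^{-1})$.
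\end{lem}

\begin{proof}
Let $y_n=\cR_ny$, $h_n=\cR_nh$ and $b_n=(h_n^2+n^{-2})^{1/2}$. Solve \eqref{Yn} with the nonlinear relation
\[
H_n=a_nY_n,\qquad a_n=b_n\,(Y_n^2+n^{-2})^{-1/2}+n^{-1}.
\]
This problem is uniformly parabolic, and $F_n$ vanishes near $t=0$, so it has a smooth solution. Since $r^2(r^2+n^{-2})^{-1/2}\ge|r|-\frac1n$ and $b_n\ge|h_n|$,
\[
(Y_n-y_n)(H_n-h_n)\ge\frac{Y_n^2}{2n}-e_n,\qquad e_n=\frac{b_n}n+\big(|y_n|b_n-y_nh_n\big)+\frac{y_n^2}{2n}\ge0 .
\]
Moreover $\int_Qe_n\to\int_Q(|yh|-yh)=0$. Testing $\partial_t(Y_n-y_n)=\Delta(H_n-h_n)$ with $G(Y_n-y_n)$ gives
\[
\sup_t\norm{Y_n-y_n}_{H^{-1}}^2+n^{-1}\norm{Y_n}_2^2\to0 .
\]
As $|H_n|\le b_n+|Y_n|/n$, we get $\limsup\norm{H_n}_2\le\norm{h}_2$. Also $\int_0^t(H_n-h_n)=-G(Y_n-y_n)(t)\to0$, so $H_n\rightharpoonup h$ in $L^2(Q)$. The convergence is therefore strong.
\end{proof}

\begin{lem}\label{lem_grad}
Let $0<a\in C^\infty(\overline Q)$, $\cL=a^{-1}\partial_t+\Delta$ and $M>0$. Suppose that $\psi\in W^{2,1}_2(Q)$ vanishes on $\partial U$, and that $|\psi|\le1$ and $|\cL\psi|\le M$. Then, for all $t_0\in[0,T]$,
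\[
\norm{\nabla\psi(t_0)}_2\le\norm{\nabla\psi(T)}_2+3\sqrt{M|U|}.
\]
\end{lem}

\begin{proof}
Equip $H^1_0(U)$ with the product $(p,q)_M=\int_U(\nabla p\cdot\nabla q+Mpq)$, and let $\norm{\cdot}_*$ be the dual norm. For $Y_0\in C^\infty_c(U)$ solve
\[
\partial_tY=(\Delta-M)H,\qquad H=aY,\qquad Y(t_0)=Y_0,
\]
on $(t_0,T)$ with zero boundary values. Testing with $(M-\Delta)^{-1}Y$ gives
\begin{equation}\label{en}
\norm{Y(T)}_*^2+2\int_{t_0}^T\!\!\int_UYH=\norm{Y_0}_*^2 .
\end{equation}
By Kato's inequality, $\frac{d}{dt}\int_U|Y|q+(|H|,q)_M\le0$ for $0\le q\in H^1_0(U)$. Hence $P(t)=\int_t^T|H|$ satisfies $(P(t),q)_M\le\int_U|Y(t)|q$. Choose $q=|H(t)|=-\partial_tP(t)$ and integrate in $t$. With \eqref{en} we obtain
\[
\norm{P(t_0)}_M^2\le2\int_{t_0}^T\!\!\int_UYH\le\norm{Y_0}_*^2,\qquad\text{so}\qquad\int_{t_0}^T\!\!\int_U|H|\le\sqrt{|U|/M}\,\norm{Y_0}_* .
\]
Finally, $\frac d{dt}\int_UY\psi=\int_UH(\cL\psi-M\psi)$. Therefore
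\[
\Big|\int_UY_0\psi(t_0)\Big|\le\norm{Y_0}_*\Big(\norm{\psi(T)}_M+2\sqrt{M|U|}\Big).
\]
Take the supremum over $Y_0$, and use $\norm{\psi(T)}_M\le\norm{\nabla\psi(T)}_2+\sqrt{M|U|}$.
\end{proof}

\begin{prop}\label{prop_lin}
Let $y,h\in L^2(Q)$ with $yh\ge0$, and let $j$ be a vector field with $|j|^2\le\Lambda|h|$ for some $\Lambda<\infty$. Suppose that
\[
\Big|\int_Qy\,\partial_t\psi+h\Delta\psi-j\cdot\nabla\psi\Big|\le A\norm{\psi}_\infty\qquad\text{for all }\psi\in\cT_0 .
\]
Then, with $J=\int_{\{h\ne0\}}|j|^2/|h|$,
\[
\norm{y}_{L^\infty L^1}\le2A+J,\qquad\norm{h}_1\le\norm{\varphi}_\infty(2A+J).
\]
\end{prop}

\begin{proof}
Take $a_n,Y_n,H_n$ from Lemma~\ref{lem_approx}, and let $\cL_n=a_n^{-1}\partial_t+\Delta$. After passing to a subsequence, $Y_n(t)\to y(t)$ in $H^{-1}$ for almost every $t$.

Let $\psi\in W^{2,1}_2(U\times(0,t))$ vanish on $\partial U$, with $|\psi|\le1$, and extend it by zero after time $t$. By \eqref{Fn}, \eqref{Yn} and the hypothesis applied to $\cR_n^*\psi$,
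\begin{equation}\label{dual}
\int_UY_n(t)\psi(t)-\int_0^t\!\!\int_UH_n\cL_n\psi\le A+\int_Q|j||\nabla\psi|+\delta_n\norm{\nabla\psi}_2,
\end{equation}
where $\delta_n=\norm{\cR_n\dv j-\dv j}_{L^2(0,T;H^{-1})}\to0$. For every $L>0$ we have $r^2\le(r^2\wedge L)(1+r^2/L)$. Hence
\begin{equation}\label{CS}
\int_Q|j||\nabla\psi|\le\Big(\int_Q|h|\,\big(|\nabla\psi|^2\wedge L\big)\Big)^{1/2}\Big(J+\frac\Lambda L\norm{\nabla\psi}_2^2\Big)^{1/2}.
\end{equation}

For $q\in L^\infty(Q)$, let $\cG_nq$ be the solution of $-\cL_n\psi=q$ that vanishes on $\partial U$ and at $t=T$. It lies in $W^{2,1}_p(Q)$ for all $p<\infty$, and $\cG_n$ preserves order. Define
\[
\cA_n(M)=\{q:\ 0\le q\le M,\ \cG_nq\le1\},\qquad\cN(M)=\limsup_{n\to\infty}\sup_{q\in\cA_n(M)}\int_Q|h|q\ \le\ M\norm{h}_1 .
\]
Given $q\in\cA_n(M)$, put $\psi=\cG_n(q\sgn h)$. Then $|\psi|\le1$, and $\norm{\nabla\psi}_2^2\le9M|Q|$ by Lemma~\ref{lem_grad}. Computing $\cL_n(\psi^2)$, we find
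\[
\cG_n|\nabla\psi|^2=\cG_n(\psi q\sgn h)-\tfrac12\psi^2\le1 .
\]
Thus $|\nabla\psi|^2\wedge L\in\cA_n(L)$. For $t=T$, the left-hand side of \eqref{dual} is at least $\int_Q|h|q-M\norm{H_n-h}_1$. Hence \eqref{dual} and \eqref{CS} give
\begin{equation}\label{boot}
\cN(M)\le A+\cN(L)^{1/2}\big(J+9\Lambda|Q|M/L\big)^{1/2}\qquad\text{for all }M,L>0 .
\end{equation}

We use \eqref{boot} twice. Taking $L=M$ shows that $\cN_*=\sup_M\cN(M)\le2A+J+9\Lambda|Q|$ is finite. Letting $L\to\infty$ with $M$ fixed then gives $\cN_*\le A+\sqrt{\cN_*J}$, so $\cN_*\le2A+J$. Since $\cG_n1\le\varphi$, the constant $q=1/\norm{\varphi}_\infty$ belongs to $\cA_n(M)$ for large $M$. This proves the bound on $h$.

Now fix $t$ with $Y_n(t)\to y(t)$, and $\psi_1\in C_c^\infty(U)$ with $|\psi_1|\le1$. Solve $\cL_n\psi=0$ on $(0,t)$ with $\psi(t)=\psi_1$ and zero boundary values. Then $|\psi|\le1$, and $\norm{\nabla\psi}_2$ is bounded uniformly in $n$ by Lemma~\ref{lem_grad}. Comparison with $(1-\psi^2)/2$ on $(0,t)$ shows again that $|\nabla\psi|^2\wedge L\in\cA_n(L)$. Letting $n\to\infty$ and then $L\to\infty$ in \eqref{dual} and \eqref{CS}, we obtain
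\[
\int_Uy(t)\psi_1\le A+\sqrt{\cN_*J}\le2A+J .\qedhere
\]
\end{proof}

\section{Stable estimates and existence}

We first construct bounded solutions. For a general graph we have no strong compactness, so we work with weak limits.

\begin{lem}\label{lem_weak}
Let $(u^n,w^n)$ be uniformly bounded distributional solutions for $(\beta_n,f^n,z^n,u^n_0,g^n)$. Assume that
\begin{itemize}
\item $({\rm id}+\beta_n)^{-1}\to({\rm id}+\beta)^{-1}$ locally uniformly, and $\beta_n\to\beta$ in $L^1_{\rm loc}(\R)$;
\item $f^n_k\to f_k$ in $H^2(U)$ boundedly in $W^{2,\infty}(U)$, and $z^n\to z$ uniformly;
\item $u^n_0\to u_0$ and $g^n\to g$ in $L^2$.
\end{itemize}
Then \eqref{eq} has a bounded distributional solution $(u,w)$. For every smooth $F$ and every base time,
\[
u^n\to u\ \text{ in }C([0,T];H^{-1}),\qquad\int_Q|u^n-u||w^n-w|\to0,\qquad[F]^n\rightharpoonup[F]\ \text{ in }L^2 .
\]
\end{lem}

\begin{proof}
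By Corollary~\ref{cor_bdd} it suffices to argue along subsequences. Put $y^n=v^nu^n$ and $h^n=v^nw^n$. Then $\partial_ty^n-\Delta h^n$ is bounded in $L^2(0,T;H^{-1})$, so $\partial_tGy^n$ is bounded in $L^2(Q)$. By the Arzel\`a--Ascoli theorem we may assume that $y^n\to y=:vu$ in $C([0,T];H^{-1})$ and $h^n\rightharpoonup h=:vw$. The limit satisfies $I^0_{\rm id}=0$. Testing the difference of the equations with $G(y^n-y)$ gives $\int_Q(y^n-y)(h^n-h)\to0$, and therefore
\begin{equation}\label{divcurl}
\int_Qv^2(u^n-u)(w^n-w)\to0 .
\end{equation}

Let $(\tilde u^n,\tilde w^n)$ be the point of $\beta$ with $\tilde u^n+\tilde w^n=u^n+w^n$. It differs from $(u^n,w^n)$ by $o(1)$, uniformly on $Q$. Let $(\tilde u,\tilde w)$ be the point of $\beta$ with $\tilde u+\tilde w=u+w$. Following Minty's argument, \eqref{divcurl} gives
\[
0\le\int_Qv^2(\tilde u^n-\tilde u)(\tilde w^n-\tilde w)\to\int_Qv^2(u-\tilde u)(w-\tilde w)=-\int_Qv^2(u-\tilde u)^2 .
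\]
So $w\in\beta(u)$. Hence $(\tilde u^n-u)(\tilde w^n-w)\ge0$, and \eqref{divcurl} gives the second convergence.

The formula $[F]=vwF(vu)-v^2\int_0^u\beta(\xi)F'(v\xi)\,d\xi$ shows that $[F]^n$ differs by $o(1)$ from
\[
v\int_0^{\tilde w^n}F(v\beta^{-1}(\sigma))\,d\sigma=[F]+vF(vu)(\tilde w^n-w)+O\big(|\tilde u^n-u||\tilde w^n-w|\big).
\]
The right-hand side converges weakly to $[F]$.
\end{proof}

\begin{prop}\label{prop_bdd}
Suppose that $\beta$ is affine with slope one near $+\infty$ and near $-\infty$, and that $u_0,g$ are bounded. Then there is a bounded distributional solution, with a bound that is uniform for $z$ in bounded sets. It satisfies \eqref{ent} for every $s$. For two such solutions and $\pi\in\{\varphi,1+\varphi\}$,
\begin{equation}\label{comp}
\sup_t\int_U(u^1-u^2)^+\pi\le C\Big(\int_U(u^1_0-u^2_0)^+\pi+\int_Q(g^1-g^2)^+\pi\Big),
\end{equation}
where $C$ has the same dependence as in Theorem~\ref{thm_unique}.
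\end{prop}

\begin{proof}
\textbf{Step 1: Approximation.} Let $\varrho_n$ be a mollifier supported in $(-\frac1n,\frac1n)$. Choose $|c_n|\le\frac1n$ with $\beta*\varrho_n(c_n)=0$, and put $\beta_n(r)=\beta*\varrho_n(r+c_n)+r/n$. Extend and mollify $f_k$ and $z$, and approximate $u_0,g$ boundedly by smooth functions of compact support. The resulting problems have smooth solutions $u^n$.

For large $K$ independent of $n$, the functions $\pm K\exp(Kt+W^n_{0,t})$ take values where $\beta_n$ is affine, and they are a supersolution and a subsolution. So the $u^n$ are uniformly bounded, and Lemma~\ref{lem_weak} gives $(u,w)$.

For two approximate solutions, Kato's inequality gives, with the index $n$ omitted,
\[
\frac d{dt}\int_Uv(u^1-u^2)^+\pi\le\int_U(w^1-w^2)^+\Delta(v\pi)+\int_Uv(g^1-g^2)^+\pi .
\]
Under \eqref{small} we have $\Delta(v\pi)\le0$, and $\tau$ can be chosen independently of $n$. Iteration and weak lower semicontinuity prove \eqref{comp}.

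\textbf{Step 2: The entropy inequality.} Fix $s$, and let $y=v_{s,\cdot}u$. Given $t_1\ge s$, restart the approximation of Step 1 at time $t_1$ from the datum $u(t_1)$. By Corollary~\ref{cor_bdd}, the new approximations converge to $(u,w)$ on $[t_1,T]$, and at time $t_1$ they converge \emph{strongly}. Identity \eqref{ent_id} with $S=r^2$ and $\psi=1$ gives $\norm{y^n(t)}_2^2\le\norm{y^n(t_1)}_2^2+K(t-t_1)$, with $K$ independent of $n$ and $t_1$. It follows that
\begin{equation}\label{mono}
e(t):=Kt-\norm{y(t)}_2^2\ \text{ is nondecreasing},\qquad\limsup_n\norm{y^n(t)-y(t)}_2^2\le e(t)-e(t_1).
\end{equation}

Now let $S$ be a convex entropy and $\psi\ge0$ an admissible time-independent test function. We pass to the limit in \eqref{ent_id}. At $t_2$ we use convexity, for the terms $[\cD^iS']$ we use Lemma~\ref{lem_weak}, and for the source term we use \eqref{mono}. This gives
\[
\int_US(y)\psi\,\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_U\cF_S(\psi)+K'(t_2-t_1)\big(e(t_2)-e(t_1)\big)^{1/2}\qquad\text{for all }s\le t_1<t_2\le T .
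\]
Apply this on $L$ equal subintervals of $[t_1,t_2]$ and sum. By the Cauchy--Schwarz inequality the errors add up to $O(L^{-1/2})$. So the last term can be dropped, and Remark~\ref{rem}(c) applies.
\end{proof}

\begin{prop}\label{prop_strong}
In Proposition~\ref{prop_bdd}, assume also that $\beta'>0$ almost everywhere. Then $u\in C([0,T];L^2(U))$, and $z\mapsto u$ is continuous with values in this space.
\end{prop}

\begin{proof}
Since $\beta$ is strictly increasing, Lemma~\ref{lem_weak} now gives $u^n\to u$ in $L^2(Q)$. The function $\Gamma(r)=\int_0^r(\beta'\wedge1)$ is strictly increasing. Let $\Gamma_n(0)=0$ and $\Gamma_n'=\Gamma'*\varrho_n(\cdot+c_n)$, so that $(\Gamma_n')^2\le\beta_n'$. Then \eqref{ent_id} with $S=r^2$ and $\psi=1$ bounds $\Gamma_n(u^n)$ in $L^2(0,T;H^1_0)$. Hence $\Gamma(u)\in L^2(0,T;H^1_0)$.

Let $y=v_{0,\cdot}u$. By the equation, $Gy$ is Lipschitz in time with values in $L^2$, so $\norm{y(t)-y(t')}_{H^{-1}}^2\le K|t-t'|$. Given $t>0$, choose $t_l\uparrow t$ with $(t-t_l)\norm{\nabla\Gamma(u(t_l))}_2^2\to0$. Then
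\[
\int_U\big(y(t_l)-y(t)\big)\big(\Gamma(u(t_l))-\Gamma(u(t))\big)\to0,
\]
which forces $u(t_l)\to u(t)$ in $L^2$. So the monotone function $e$ of \eqref{mono} is left-continuous. It is upper semicontinuous, hence also right-continuous. Since $y$ is weakly continuous, $y\in C([0,T];L^2)$.

Finally, let $y^n$ correspond to paths $z^n\to z$, and let $t_n\to t$. By Lemma~\ref{lem_weak}, $y^n(t_n)\rightharpoonup y(t)$. Along a subsequence, $y^n(t')\to y(t')$ in $L^2$ for $t'=0$ and almost every $t'$. For such $t'<t$, and for $t'=0$, the monotonicity in \eqref{mono} gives
\[
\limsup_n\norm{y^n(t_n)}^2_2\le\norm{y(t')}_2^2+K(t-t').
\]
Letting $t'\to t$ shows that $y^n(t_n)\to y(t)$ strongly. This is the claimed uniform convergence.
\end{proof}

\begin{thm}\label{thm_exist}
For every graph $\beta$, $u_0\in L^1(U)$ and $g\in L^1(Q)$ there is a pathwise entropy solution. It is weakly continuous in time with values in $L^1(U)$ and satisfies \eqref{ent} for every $s$. Any two solutions satisfy \eqref{comp}.

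If $(z^n,u^n_0,g^n)\to(z,u_0,g)$ in $C([0,T])\times L^1(U)\times L^1(Q)$, then $u^n(t)\rightharpoonup u(t)$ in $L^1(U)$, uniformly in $t$. If $\beta'>0$ almost everywhere, then the solutions belong to $C([0,T];L^1(U))$ and converge in this space.
\end{thm}

\begin{proof}
Let $\beta^M$ equal $\beta$ on $[-M,M]$ and continue it with slope one outside this interval. Truncate $u_0$ and $g$ at height $M$, which does not increase $E_R$. Let $(u^M,w^M)$ be the solution from Proposition~\ref{prop_bdd}. For $M'\ge M$, Theorem~\ref{thm_unique} and weak continuity in time give
\begin{equation}\label{cauchy}
\sup_t\norm{u^M-u^{M'}}_{L^1(U)}+\norm{w^M-w^{M'}}_1\le C\Big(\int_{\{|u_0|>M\}}|u_0|+\int_{\{|g|>M\}}|g|+E_{M/4}(u_0,g)\Big).
\end{equation}
So $(u^M,w^M)$ converges in these norms to some $(u,w)$, and almost everywhere along a subsequence.

At a point of convergence we have $|u^M|<M$ eventually. Hence $w\in\beta(u)$ there, and $[F]^M\to[F]$ for bounded continuous $F$. Since $|[F]^M|\le\norm{F}_\infty v|w^M|$, the latter convergence holds in $L^1$. Thus \eqref{ent} passes to the limit for every $s$, and so do \eqref{comp} and weak continuity.

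For the continuity statements, the paths $z^n$ have a common modulus of continuity. By Theorem~\ref{thm_unique} we may therefore keep $(u_0,g)$ fixed, and by \eqref{cauchy} we may keep $M$ fixed. Lemma~\ref{lem_weak} and Proposition~\ref{prop_strong} then apply.
\end{proof}

Let $\Omega$ be the space of continuous paths $z:\R\to\R^N$ with $z_0=0$, with the topology of locally uniform convergence and the shifts $\theta_sz=z_{s+\cdot}-z_s$.

\begin{cor}\label{cor_rds}
Let $g=0$ and $\Psi(t,z)u_0=u(t)$. Then $\Psi$ is jointly Borel measurable, each $\Psi(t,z)$ is Lipschitz and order-preserving on $L^1(U)$, and
\[
\Psi(t+s,z)=\Psi(t,\theta_sz)\Psi(s,z)\qquad\text{for all }s,t\ge0,\ z\in\Omega .
\]
Thus $\Psi$ is a random dynamical system over any shift-invariant probability measure on $\Omega$.
\end{cor}

\begin{proof}
The map $(t,z,u_0)\mapsto u(t)$ is continuous into the weak topology of the separable space $L^1(U)$, hence Borel. Since \eqref{ent} holds for every $s$, the shifted solution is an entropy solution with path $\theta_sz$ and datum $u(s)$. Now use Theorem~\ref{thm_unique} and \eqref{comp}.
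\end{proof}

\section{The optimal condition on the coefficients}\label{sec_opt}

In this section the $f_k$ are only Lipschitz, and $u_0,g$ are square integrable. An \emph{energy solution} is a pair $u\in L^2(Q)$, $w\in L^2(0,T;H^1_0)$ with $w\in\beta(u)$ such that, for $v=v_{0,\cdot}$,
\[
\partial_t(vu)=v\Delta w+vg\ \text{ in }L^2(0,T;H^{-1}),\qquad(vu)(0)=u_0 .
\]
Lipschitz functions are multipliers of $H^{-1}$, so the base time can be changed freely.

Condition \eqref{H} is a trace inequality of the kind studied by Maz'ya \cite{Mazya}. It holds if $\Delta f\in L^{d/2}(U)$ with $d\ge3$, or if $|\Delta f|\le C\dist(\cdot,\partial U)^{-2}$. It fails for
\[
f(x)=\sum_{l\ge1}l\,4^{-l}\cos(2^lx_1)\in\bigcap_{\alpha<1}C^{1,\alpha}(\overline U).
\]
Indeed, $\langle\Delta f,\psi\cos(2^lx_1)\rangle=-\frac l2\int\psi+O(1)$ for $\psi\in C_c^\infty(U)$, so $\Delta f$ is not a measure.

\begin{thm}\label{thm_opt}
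{\rm(i)} If every $f_k$ satisfies \eqref{H}, then for every graph and every continuous $z$ there is at most one energy solution.

{\rm(ii)} Suppose that some $f_k$ violates \eqref{H}, and let $\beta(u)=u^{[m]}$ with $m\in(0,1)$. Then there are a continuous $z$, a bounded $g$, and two bounded energy solutions with $u_0=0$ such that $u^1>u^2>0$ in $U\times(0,T]$. Moreover, $\nabla w^i$, $\Delta w^i$ and $\partial_t(vu^i)$ are bounded.
\end{thm}

\begin{proof}[Proof of {\rm(i)}]
Let $\nu=\sum_k|\Delta f_k|$. By \eqref{H}, $H^1_0(U)$ maps continuously into $L^2(\nu)$ through quasi-continuous representatives. Hence
\[
B\psi=|\nabla\psi|+|\psi|+|\psi|\nu
\]
defines a Lipschitz map from $H^1_0$ to $H^{-1}$. For small $\ve\in(0,1)$, the contraction principle gives $\psi_*\in H^1_0$ with $-\Delta\psi_*=1+3\ve B\psi_*$.

By iteration in time we may assume that $|\nabla W|\le\ve$ and $|\Delta W|\le\ve\nu$ on $[0,T]$. For two solutions, $y=v(u^1-u^2)$ and $h=v(w^1-w^2)$ satisfy $yh\ge0$, $y(0)=0$ and
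\[
\partial_ty-\Delta h=F+h\Delta W,\qquad F=2\nabla W\cdot\nabla h+|\nabla W|^2h\in L^2(Q).
\]
Let $\psi\in C^\infty(\overline U)$ be superharmonic and zero on $\partial U$, and take $Y_n,H_n$ from Lemma~\ref{lem_approx}. Then $|\cR_n^*(\psi\sgn H_n)|\le e^{\Delta/n}\psi\le\psi$. Kato's inequality for \eqref{Yn} and formula \eqref{Fn} give
\[
\int_Q|H_n|(-\Delta\psi)\le\int_QF_n\psi\sgn H_n\le\int_Q(\cR_nF)\psi\sgn H_n+\ve\int_0^T\!\!\int_U|h|\psi\,d\nu\,dt .
\]
Since $F=0$ almost everywhere on $\{h=0\}$, the first term on the right converges to
\[
\int_Q\big(2\nabla W\cdot\nabla|h|+|\nabla W|^2|h|\big)\psi .
\]
Integrating by parts, we find for $P=\int_0^T|h|\,dt\in H^1_0$ that
\[
\int_U\nabla P\cdot\nabla\psi\le3\ve\langle B\psi,P\rangle .
\]
Take $\psi=e^{\delta\Delta}\psi_*$ and let $\delta\to0$. This gives $\int_UP\le0$. So $h=0$, and then $y=0$.
\end{proof}

For (ii) we first restate the failure of \eqref{H}. The proof uses the classical link between positive superharmonic functions and Hardy inequalities.

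\begin{lem}\label{lem_alt}
Let $f$ be Lipschitz and violate \eqref{H}. For every $\ve>0$ there is $0\le p\in C^\infty_c(U)$ with $G(e^{-\ve f}\Delta p)\ge\varphi$.
\end{lem}

\begin{proof}
For $q\in C_c(U)$ the quotient $Gq/\varphi$ lies in $C(\overline U)$. By Hopf's lemma it is strictly positive on $\overline U$ if $0\le q\not\equiv0$.

Suppose the claim fails. Then the convex cone $\{G(e^{-\ve f}\Delta p)/\varphi:0\le p\in C_c^\infty(U)\}$ misses the open cone of strictly positive functions. By the Hahn--Banach theorem there is a probability measure $\mu$ on $\overline U$ such that $\ell(q)=\int(Gq/\varphi)\,d\mu$ satisfies $\ell(e^{-\ve f}\Delta p)\le0$ for all such $p$. Also $\ell(\Delta p)=-\int(p/\varphi)\,d\mu\le0$. So $\ell$ and $e^{-\ve f}\ell$ are nonzero, nonnegative, superharmonic distributions. They are given by positive superharmonic functions $s_0$ and $s_1$, and $\ve f=\log s_0-\log s_1$ almost everywhere.

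If $s$ is smooth, positive and superharmonic, then $-\Delta\log s\ge|\nabla\log s|^2$. For $\psi\in C_c^\infty(U)$ it follows that
\[
X:=\int\psi^2(-\Delta\log s)=2\int\psi\nabla\psi\cdot\nabla\log s\le2\norm{\nabla\psi}_2X^{1/2},
\]
so $X\le4\norm{\nabla\psi}_2^2$. By mollification, the $-\Delta\log s_i$ are nonnegative measures obeying the same bound. Thus \eqref{H} holds with constant $8/\ve$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_opt}{\rm(ii)}]
Let $f=f_k$ violate \eqref{H}, and set the other components of $z$ to zero. Put $\gamma=\varphi^{1/m}\in C^1(\overline U)$ and $\chi=G\gamma$. Then $\chi$ is comparable to $\varphi$.

\textbf{Step 1: An amplifying cycle for the difference.} Fix $\ve>0$, and take $p$ from Lemma~\ref{lem_alt}. Choose $\zeta\in C^\infty_c((0,1);[0,\ve])$ and probability densities $\alpha_0,\alpha_1\in C^\infty_c(0,1)$ such that $\zeta=0$ on the support of $\alpha_0$ and $\zeta=\ve$ on that of $\alpha_1$. For large $K$,
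\[
p_0=G\Big(Ke^{-\ve f}\Delta p-\gamma-\gamma\int_0^1e^{-f\zeta(s)}\,ds\Big)\ge0 .
\]
The function $H^0=\chi+K\alpha_1p+\alpha_0p_0$ satisfies $H^0\ge\chi$ and $\int_0^1e^{-f\zeta}\Delta H^0\,ds=\gamma$. Since $p$ has compact support, $\Delta H^0/\gamma$ is continuous on $\overline U\times[0,1]$. So for small $\delta>0$ the function
\[
\theta^0(s)=e^{f\zeta(s)}\Big(1+\frac\delta\gamma\int_0^se^{-f\zeta}\Delta H^0\Big)
\]
is positive, and $G\big(\gamma(f\theta^0\zeta'-\partial_s\theta^0)\big)=\delta H^0$.

Let $\theta$ be a mollification of $\theta^0$ in $x$ that preserves constants, and define
\begin{equation}\label{cycle}
H=G\big(\gamma(f\theta\zeta'-\partial_s\theta)\big),\qquad\text{so that}\qquad\partial_s(\gamma\theta)=\Delta H+f\gamma\theta\zeta' .
\end{equation}
If the mollification is fine enough, then $\theta>0$ and $H\ge\delta\chi/2$. At the endpoints,
\[
\theta(0)=1,\qquad\theta(1)=1+\delta,\qquad H(0)=H(1)=\delta\chi .
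\]
By Schauder estimates, $H$ is smooth in $s$ with values in $C^2(\overline U)$. Hence $H/\varphi$ is positive and $C^1$ on $\overline U\times[0,1]$, and $\varphi\Delta(H/\varphi)=\Delta H-2\nabla\varphi\cdot\nabla(H/\varphi)+H/\varphi$ is bounded.

\textbf{Step 2: Two solutions with this difference.} Let
\[
\kappa(s)=\tfrac12\min_{\overline U}\big(\theta^m\varphi/H\big),\qquad b=\kappa H/\varphi .
\]
Then $\kappa$ is positive and Lipschitz, and $0<b<\theta^m$. Since $m<1$, the map $\omega\mapsto(\omega+b)^{1/m}-\omega^{1/m}$ has positive derivative and increases from $b^{1/m}$ to $\infty$. So there are unique $\omega_1>\omega_2>0$, depending smoothly on $(\theta,b)$, with
\[
\omega_1^{1/m}-\omega_2^{1/m}=\theta,\qquad\omega_1-\omega_2=b .
\]
Put $w^i=\varphi\omega_i$ and $u^i=(w^i)^{1/m}$. These functions are Lipschitz, $\Delta w^i$ is bounded, and
\[
u^1-u^2=\gamma\theta,\qquad w^1-w^2=\kappa H .
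\]
Change time by $ds/dt=\kappa(s)$, and let $z_t=\zeta(s(t))$. By \eqref{cycle}, the bounded function
\[
g=\partial_tu^i-\Delta w^i-fu^i\dot z
\]
is the same for $i=1$ and $i=2$.

At $s=0$ we have $\theta=1$ and $b=\frac12(\chi/\varphi)/\max(\chi/\varphi)$. So the initial states $\bar u^i$ do not depend on $\ve$. At $s=1$, $\theta$ and $b$ have been multiplied by $1+\delta$ and $(1+\delta)^m$. So the final states are $(1+\delta)\bar u^i$.

\textbf{Step 3: Concatenation.} For $\lambda>0$, the substitution
\[
(u,z,g)(t)\mapsto(\lambda u,z,\lambda^mg)(\lambda^{m-1}t)
\]
preserves the equation. It turns the cycle into one that leads from $\lambda\bar u^i$ to $\lambda(1+\delta)\bar u^i$, and it multiplies the duration by $\lambda^{1-m}$.

We join such cycles backwards in time, in stages $l=1,2,\dots$. Stage $l$ ends at the states $\lambda_l\bar u^i$ and consists of $N_l$ cycles with $\ve=1/l$. It therefore begins at amplitude $\lambda_{l+1}=\lambda_l(1+\delta_l)^{-N_l}$. Its duration is at most $C_l\lambda_l^{1-m}$, and on it $u^i$, $\nabla w^i$, $\Delta w^i$ and $g$ are bounded by $C_l(\lambda_l+\lambda_l^m)$. Here $C_l$ does not depend on $N_l$. Choose $\lambda_1,N_1,N_2,\dots$ successively so that all these bounds are at most $2^{-l}$.

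The stages then fill a finite interval, which after a translation and one more rescaling is $(0,T]$. The path vanishes near the junctions, and $|z|\le1/l$ in stage $l$. So $z$ is continuous on $[0,T]$ with $z_0=0$. Both solutions tend to zero uniformly as $t\to0$, and $\partial_t(vu^i)=v(\Delta w^i+g)$ is bounded.
\end{proof}

\appendix

\section{Pathwise kinetic solutions}

Let $\beta(u)=u^{[m]}$, $g=0$ and $u_0\in L^2(U)$. We recall what is needed of \cite[Definition~2.4]{FG}. A pathwise kinetic solution satisfies $u\in L^\infty(0,T;L^2)$ and $u^{[(m+1)/2]}\in L^2(0,T;H^1_0)$. Let $\chi=\mathbf 1_{\{0<\xi<u\}}-\mathbf 1_{\{u<\xi<0\}}$. There is a finite nonnegative measure $\mu$ such that
\begin{equation}\label{kin}
\int_{U\times\R}\chi\rho\,\Big|_s^t=\int_s^t\!\!\int_{U\times\R}m|\xi|^{m-1}\chi\Delta\rho-\int_s^t\!\!\int_{U\times\R}\partial_\xi\rho\,d\mu,\qquad\rho=v_{s,\cdot}\,\rho_0(x,v_{s,\cdot}\xi),
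\end{equation}
for all $\rho_0\in C^\infty_c(U\times\R)$ and all $s<t$ outside a null set not containing $0$. By \cite[Lemma~A.1]{FG}, which has no sign condition, such a solution satisfies $u^{[m]}\in L^p(0,T;W^{1,p}_0)$ with $p=\frac{m+1}m\wedge2>1$.

\begin{lem}\label{lem_kin}
If $u$ is a pathwise kinetic solution, then $(u,u^{[m]})$ is a pathwise entropy solution.
\end{lem}

\begin{proof}
Let $S$ be a convex entropy and $0\le\psi\in C^\infty_c(U)$. In \eqref{kin} take $\rho_0=\psi(x)S'(\xi)\vartheta(\xi/R)$ and let $R\to\infty$. This is allowed because $\mu$ is finite and $w=u^{[m]}$ is integrable. The measure term has a sign. As in Remark~\ref{rem}(c), we obtain \eqref{ent} for test functions with compact support in $x$.

Now let $\psi\in\cT$ be admissible in \eqref{ent}. Multiply it by a smooth cutoff that vanishes within distance $\delta$ of $\partial U$ and equals one beyond distance $2\delta$. The error terms are supported in $Q_\delta=\{\dist(x,\partial U)<2\delta\}\cap Q$.

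If $\psi\in\cT_0$, the terms containing derivatives of the cutoff are bounded by $C\delta^{-1}\int_{Q_\delta}|w|$. If instead $S'(0)=0$, then $|[S']|+|[\cD S']|\le C|u|^{m+1}$, and these terms are bounded by $C\delta^{-2}\int_{Q_\delta}|u|^{m+1}$. Both bounds tend to zero by Hardy's inequality, applied to $w$ and to $u^{[(m+1)/2]}$ respectively.
\end{proof}

\end{document}
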